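\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title[Absence of a mass gap for weak interactions]{Absence of a Mass Gap for Weak Interactions with Massless Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hamiltonian models of the weak interaction with an ultraviolet cutoff, among them the decay of the boson $Z^0$ into neutrinos and antineutrinos, at arbitrary coupling and in the limit of infinite volume. We prove that a conserved charge with a nonzero cubic anomaly, such as the lepton number, excludes a mass gap: the spectral weight of the charge density at energies below $\eta$ is at least a fixed power of $\eta$. This establishes, without perturbation theory and in three space dimensions, the gaplessness predicted by 't~Hooft's anomaly matching. The argument combines Lieb--Robinson bounds with a Bianchi identity for time-averaged dipole moments.
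\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the low-energy spectrum of Hamiltonians that describe the weak interaction of massless neutrinos. These Hamiltonians are modelled on the Standard Model. Their spectral and scattering theory is the subject of \cite{ABFG,AF,AFG,BFG} and of the references given there.

In \cite{BFG}, Barbaroux, Faupin and Guillot treat the decay of $Z^0$ into a neutrino and an antineutrino. At small coupling they obtain a unique ground state, an essential spectrum that starts at the ground state energy, and local decay at a polynomial rate. Alvarez and Faupin \cite{AF} develop the scattering theory of related models. In these works a spatial cutoff confines the interaction to a region outside of which neutrinos are free, so that excitations of arbitrarily small energy are built into the model. Once the spatial cutoff is removed, their existence becomes a dynamical question. Interactions can give a mass to particles that have none in the free Hamiltonian, and at large coupling no expansion is available.

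The answer expected in physics goes back to 't~Hooft \cite{tH}. If Weyl fermions of chiralities $\epsilon_l$ carry a conserved charge $q_l$, and if $\sum_l\epsilon_lq_l^3\neq0$, then no interaction should be able to open a gap. We prove this for a class of Hamiltonians that contains the models for $Z^0$ and $W^\pm$ and Fermi's contact interaction. The coupling is arbitrary, and all estimates are uniform in the spatial cutoff. We obtain a power-law lower bound on the low-energy spectral weight of the charge density. In a translation invariant vacuum, it follows that the energy-momentum spectrum accumulates at the origin and that local decay is at best polynomial.

For the proof we average the three components of the dipole moment over a long time $T$. The resulting derivations satisfy a Bianchi identity, whatever the interaction is. This identity can be evaluated on a shell of momenta above the ultraviolet cutoff, where the fermions are free, and it then yields the anomaly. In a state with a gap, however, each of its terms would vanish as $T\to\infty$. A comparison with earlier work is given in Section \ref{ss:results}.

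Section \ref{s:model} contains the model and the statements. Locality estimates are proved in Section \ref{s:loc}, and the theorems in Section \ref{s:gap}. Appendix \ref{a:flux} computes a Berry flux for the free fermions, and Appendix \ref{a:LR} proves the Lieb--Robinson bound that we use.

\section{The model and the results}\label{s:model}

\subsection{The model}

\subsubsection{The free Hamiltonian}
There are finitely many species $l$ of fermions, each with a real charge $q_l$. The one-particle operator $h_l(p)$ is either a Weyl operator $\epsilon_l\,\sigma\cdot p$ on $\C^2$, with $\epsilon_l=\pm1$, or a massive Dirac operator on $\C^4$, in which case we set $\epsilon_l:=0$. The operators $h=\oplus_l h_l$ and $q=\oplus_l q_l$ act on $L^2(\R^3,dp;\C^n)$. We write
\[
P_\pm:=\mathbf 1_{\{\pm h>0\}},\quad X:=i\nabla_p,\quad u_x:=e^{-ip\cdot x}u,\quad u(p)=\int\check u(y)e^{-ip\cdot y}dy .
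\]
The field $\Psi(u)$ is antilinear in $u$ and satisfies $\{\Psi(u),\Psi^*(w)\}=\langle u,w\rangle$. It acts on the Fock space $\mathfrak F_D$ of particles and antiparticles, whose vacuum is annihilated by $\Psi(P_+u)$ and $\Psi^*(P_-u)$.

The bosons live in the Fock space $\mathfrak F_B$ over $L^2(\R^3,dk;\C^{n'})$. Their dispersion relation $\omega$ is a direct sum of functions $(k^2+m_b^2)^{1/2}$, and $m:=\min m_b>0$. We allow $n'=0$, and then $m:=\infty$. We put $\phi(w):=a(w)+a^*(w)$. The free Hamiltonian $H_0\ge0$ on $\mathcal H:=\mathfrak F_D\otimes\mathfrak F_B$ satisfies
\[
e^{itH_0}\Psi(u)e^{-itH_0}=\Psi(e^{ith}u),\qquad e^{itH_0}\phi(w)e^{-itH_0}=\phi(e^{it\omega}w).
\]
For an operator $A$ we denote its translate by $A(x)$, and we set $A(x,t):=e^{itH_0}A(x)e^{-itH_0}$.

For $Y\subset\R^3$, let $\cA(Y)$ be the von Neumann algebra generated by the even polynomials in the $\Psi^\sharp(u)$ and by the operators $e^{i\phi(w)}$, with $\check u$ and $\check w$ supported in $Y$. The algebras of disjoint sets commute. Closed balls are denoted by $\cB(x,r)$.

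\subsubsection{The interaction Hamiltonian}
Let $\mathcal G$ be the class of compactly supported functions of the momentum such that $|\partial^\alpha u|\le C^{|\alpha|+1}(\alpha!)^2$ for some $C$. This Gevrey class contains cutoff functions equal to $1$ on a given ball and supported in any larger ball. The interaction density is a finite sum
\begin{equation}\label{eq:v}
v:=j_0+\sum_{\mu\ge1}j_\mu\,\phi(w_\mu),\qquad w_\mu\in\mathcal G .
\end{equation}
Each $j_\mu$, $\mu\ge0$, is a self-adjoint even polynomial in fields $\Psi^\sharp(u)$, where $u\in\mathcal G$ is supported in $\{|p|\le\Lambda\}$. Here $\Lambda>0$ is the ultraviolet cutoff. Coupling constants are included in the $j_\mu$ and may have any size.

The basic example has one left-handed neutrino, with $\epsilon=-1$ and lepton number $q=1$, and the density
\begin{equation}\label{eq:Z}
g\,\overline\Psi_\kappa\gamma^\mu(1-\gamma_5)\Psi_\kappa\,Z_{\mu,\kappa},\qquad g\in\R .
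\end{equation}
The subscript indicates that the fields are multiplied in momentum space by a cutoff $\kappa\in\mathcal G$. The polarization vectors obtained by boosting those of the rest frame \cite[\S5.3]{W} are real analytic in $k$, so that \eqref{eq:Z} has the form \eqref{eq:v}. This is the interaction from which \cite{BFG} starts. That paper retains only the terms that create or annihilate a pair, whereas we keep all terms. A decoupled right-handed neutrino may be added with charge $0$. Further examples are the coupling of $W^\pm$ to the three lepton families, and four-fermion interactions.

\subsubsection{The total Hamiltonian}
A \emph{spatial cutoff} is a real measurable function $f$ of compact support with $|f|\le1$. We set
\[
H=H_f:=H_0+\int f(x)v(x)\,dx,\qquad E:=\inf\sigma(H).
\]
The interaction is bounded relative to $(N_B+1)^{1/2}$, where $N_B$ is the boson number. Hence $H$ is self-adjoint on $\mathfrak D(H_0)$ and bounded below.

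\subsection{Main results}\label{ss:results}

We make two assumptions.

\begin{hypo}\label{h1}
The charge is conserved: each $j_\mu$ is invariant under $\Psi(u)\mapsto\Psi(e^{isq}u)$, $s\in\R$.
\end{hypo}

\begin{hypo}\label{h2}
The anomaly $\mathfrak a:=\sum_l\epsilon_lq_l^3$ is not zero.
\end{hypo}

For the lepton number, $\mathfrak a=-1$ in the model \eqref{eq:Z}, and $\mathfrak a=-3$ with three families.

Given matrix-valued functions $u,w$ of $p$, and the standard basis $(e_\alpha)$ of $\C^n$, let
\[
\cN[u,w]:=(2\pi)^{-3}\sum_\alpha\Psi^*(ue_\alpha)\Psi(we_\alpha).
\]
Fix a real function $\zeta\in\mathcal G$ equal to $1$ for $|p|\le4\Lambda$. The \emph{charge density} is the bounded operator $\rho:=\cN[q\zeta,\zeta]$. Fix also an even function $0\le\varphi\in C_0^\infty((-1,1))$ of integral one. Put $\varphi_T(t):=T^{-1}\varphi(t/T)$ and $\vartheta_T(y):=\prod_{i=1}^3\varphi_T(y_i)$. The average of the density over a space-time box of size $T$ is
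\[
\rho_T(x):=\iint\varphi_T(t)\vartheta_T(y)\,e^{itH}\rho(x+y)e^{-itH}\,dy\,dt .
\]
Finally, let $\varepsilon_0:=\frac12\min(m,\Lambda)$.

\begin{theo}[Slow fluctuations of the charge]\label{t:main}
Assume Hypotheses \ref{h1} and \ref{h2}. There are constants $N$ and $T_0$, independent of $f$, with the following property. Let $T\ge T_0$, let $\Omega$ be a unit vector in the range of $\mathbf 1_{[E,E+\varepsilon_0]}(H)$, and let $\cB$ be any ball of radius $T^N$. Then there exist $x\in\cB$ and $A\in\cA(\cB)$ with $\|A\|\le1$ such that
\begin{equation}\label{eq:main}
|\langle\Omega,[\rho_T(x),A]\Omega\rangle|\ge2T^{-N}.
\end{equation}
In particular, $\|(\rho_T(x)-S)\Omega\|\ge T^{-N}$ for every bounded self-adjoint $S$ that commutes with $\cA(\cB)$, and thus for every real number $S$.
\end{theo}

The ball may lie arbitrarily deep inside the region where $f=1$. The freedom in $S$ shows that the fluctuations are not due to a mixture of phases that observables outside $\cB$ could tell apart.

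To remove the spatial cutoff, let $(f_n)$ be any sequence of spatial cutoffs, for instance with $f_n=1$ on $\cB(0,n)$. Let $H_n$ and $E_n$ be the corresponding Hamiltonians and lowest energies. Let $\Omega_n$ be a unit vector in the range of $\mathbf 1_{[E_n,E_n+\varepsilon_n]}(H_n)$, where $\varepsilon_n\to0$. Ground states correspond to $\varepsilon_n=0$, but their existence is not needed. With $\rho_n'(x):=\rho(x)-\langle\Omega_n,\rho(x)\Omega_n\rangle$, define
\[
K_n(x,x';t):=\big\langle\rho_n'(x)\Omega_n,\,e^{-it(H_n-E_n)}\rho_n'(x')\Omega_n\big\rangle .
\]

\begin{theo}[Absence of a mass gap]\label{t:gap}
Assume Hypotheses \ref{h1} and \ref{h2}. A subsequence of $(K_n)$ converges locally uniformly. There are constants $N$ and $\eta_0>0$ such that every limit $K$ has the following properties for $0<\eta\le\eta_0$.
\begin{itemize}
\item[(i)] Write $K(x,x;t)=\int_{[0,\infty)}e^{-it\lambda}d\mu_x(\lambda)$. Every ball of radius $\eta^{-N}$ contains a point $x$ with $\mu_x([0,\eta])\ge\eta^N$.
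\item[(ii)] Suppose that $K$ is translation invariant, and write
\[
K(x,x';t)=\int e^{-it\lambda+iP\cdot(x-x')}d\mu(\lambda,P).
\]
Then $\mu(\{\lambda+|P|\le\eta\})\ge\eta^N$. Moreover, $K(0,0;t)$ is not $O(|t|^{-N-2})$ as $|t|\to\infty$.
\end{itemize}
\end{theo}

In the theory reconstructed from the limit, $\mu_x$ is the spectral measure of the Hamiltonian in a vector orthogonal to the vacuum. Thus no thermodynamic limit has a gap above its vacuum.

Without bosons we can treat all ground states of the infinite system, however they are obtained. Recall that a ground state of a $C^*$-dynamical system is an invariant state whose GNS Hamiltonian is nonnegative.

\begin{theo}[Fermi interactions]\label{t:fermi}
Assume Hypotheses \ref{h1} and \ref{h2}, with $n'=0$. Let $f$ be real and measurable with $|f|\le1$, for instance $f\equiv1$. The dynamics with the cutoffs $f\mathbf 1_{\cB(0,n)}$ converge to a dynamics on the CAR algebra. For every ground state of the latter, the connected correlation function $K$ of $\rho$ satisfies (i) and (ii) of Theorem \ref{t:gap}. In particular, on the orthogonal complement of the cyclic vector, the spectrum of the GNS Hamiltonian contains $0$.
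\end{theo}

Neither hypothesis can be dropped. Take two Weyl fermions of opposite chirality, coupled by a Dirac mass term with cutoff $\kappa$, $\kappa(0)\neq0$. In infinite volume their dispersion relation is $(p^2+g^2\kappa(p)^4)^{1/2}$, which has a gap. For $q=(1,1)$ only Hypothesis \ref{h2} fails, and for $q=(1,-1)$ only Hypothesis \ref{h1} fails.

Anomaly matching was derived in relativistic field theory from the analyticity of three-point functions by Frishman, Schwimmer, Banks and Yankielowicz \cite{FSBY} and by Coleman and Grossman \cite{CG}. These arguments presuppose a Lorentz invariant theory and its anomalous Ward identities. For a given interacting Hamiltonian, the closest rigorous result known to us is that of Giuliani, Mastropietro and Porta \cite{GMP}. They prove the stability of Weyl nodes and the non-renormalization of the anomaly in lattice semimetals, at small coupling, by the renormalization group. Nielsen and Ninomiya \cite{NN} deal with free fermions. At arbitrary coupling, the Goldstone theorem \cite{KRS} applies only if the symmetry is broken, and the Lieb--Schultz--Mattis theorems of \cite{Ha,NS} need a projective spin or a fractional filling in each unit cell. Kapustin and Sopenko \cite{KS2} prove that anomalous symmetries of spin chains exclude invariant gapped ground states. We know of no earlier non-perturbative proof for the chiral anomaly in three dimensions. The fermion propagator alone cannot be expected to provide one, since chiral fermions whose anomalies cancel are believed to admit symmetric gapped phases \cite{RT}.

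Two ideas are borrowed. Time-averaged charges as approximate symmetries of a gapped state come from \cite{Ha,BBDF,KS1}. The identification of the anomaly with a Berry flux through a sphere in momentum space is familiar from \cite{SoY,StY}. The new step is to write a Bianchi identity for the interacting system, and to localize it in momentum so that its only surviving term lies above the ultraviolet cutoff. This gives the sum rule of Proposition \ref{p:sum}, valid at every long time scale.

We do not determine the best exponent $N$. For free Weyl fermions, $\mu_x([0,\eta])$ is of order $\eta^6$. Nor do we identify the massless excitations. At strong coupling they may be, for example, Goldstone bosons of a broken lepton number, and the theorems cover this possibility. The ultraviolet cutoff is kept throughout.

\section{Locality estimates}\label{s:loc}

From now on $T$ is large and all times lie in $[-T,T]$. The letters $c$ and $C$ denote constants that may change from line to line. They are independent of $T$, $f$, the state, and all positions and times. The same uniformity is meant in $O(\cdot)$ and $o(\cdot)$. Integrals of operators are strong integrals.

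\subsection{Tame operators}
A function $u(p)$, which may depend on $T$, is called \emph{tame} if on every fixed ball
\[
|\partial^\alpha u|\le T^{c(|\alpha|+1)}(\alpha!)^2 .
\]
An operator $B$ is called \emph{tame at $x$} if, for some $1\le\ell\le T^c$,
\[
\|B\|\le\ell,\qquad \operatorname{dist}\big(B,\cA(\cB(x,r))\big)\le\ell e^{-\sqrt r/\ell}\quad\text{for all }r\ge1 .
\]
Below, $\ell$ always denotes a number between $1$ and $T^c$.

\begin{lem}\label{l:tame}
\begin{itemize}
\item[(i)] The elements of $\mathcal G$ and the functions $e^{ith}$, $e^{it\omega}$ are tame. Products and derivatives of tame functions are tame. If $u$ is tame and supported in a fixed ball, then $|\check u(y)|\le\ell e^{-\sqrt{|y|}/\ell}$. Even polynomials in fields $\Psi^\sharp(u_x)$ with such $u$ are tame at $x$.
\item[(ii)] Let $A(y)$ be tame at $y$ for every $y$, and let $B$ be tame at $x$. Then
\[
\|[A(y),B]\|\le\ell e^{-\sqrt{|x-y|}/\ell}.
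\]
For every measurable $Y$, the operators $\int_Y[A(y),B]\,dy$ and $\int_Y(y-x)_i[A(y),B]\,dy$ are tame at $x$.
\item[(iii)] If $A(y)$ and $B(y)$ are tame at $y$ for every $y$, and $\cQ$ is a cube of side $R\ge1$, then
\[
\int_{\cQ}dx\int_{\R^3\setminus\cQ}dy\,\|[A(y),B(x)]\|\le T^cR^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) For $e^{ith}$ and $e^{it\omega}$, use Cauchy's estimates on polydiscs of radius $1/T$. Products are handled by the Leibniz rule. Integrating by parts $k$ times gives $|\check u(y)|\le CT^c(CT^c/|y|)^k(k!)^2$, and we optimize in $k$. Restricting each $\check u$ to a ball then provides the local approximations.

(ii) For the first bound, approximate both operators in disjoint balls of radius $|x-y|/3$. To approximate the integrals in $\cA(\cB(x,r))$, discard the region $|y-x|>r/2$, which is controlled by the first bound. In the remaining region replace $A(y)$ and $B$ by their approximations of radius $r/2$.

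(iii) This follows from (ii), because at most a volume $CR^2|z|$ of points $x\in\cQ$ satisfy $x+z\notin\cQ$.
\end{proof}

\subsection{A truncated dynamics}
The boson fields are unbounded, so we first truncate them. Let $\tau\in C_0^\infty(\R;\R)$ satisfy $\tau(z)=z$ for $|z|\le1$. Put $w_{\mu,x,t}:=e^{it\omega}(w_\mu)_x$. For $r\ge1$, let $w^{[r]}_{\mu,x,t}$ be its restriction, in position space, to $\cB(x,r)$. Define
\[
v^{[r]}(x,t):=j_0(x,t)+\sum_{\mu\ge1}j_\mu(x,t)\;r\,\tau\big(\phi(w^{[r]}_{\mu,x,t})/r\big).
\]
We use the norm $\|w\|_*:=\|w\|_2+\|\check w\|_1$. By the inequality $\|\check w\|_1\le C\|w\|_{H^2}$ and Lemma \ref{l:tame}(i), there is $\ell_0=T^{c_0}$ such that
\begin{equation}\label{eq:w}
\|w_{\mu,x,t}\|_*+\|w^{[r]}_{\mu,x,t}\|_*\le CT^2,\qquad
\|w_{\mu,x,t}-w^{[r]}_{\mu,x,t}\|_*\le\ell_0e^{-\sqrt r/\ell_0}.
\end{equation}
We fix $M:=T^{10}\ell_0^4$. Then $\tilde v(x,t):=f(x)v^{[M]}(x,t)$ is tame at $x$. Let $\tilde U(t,s)$ be the propagator of the bounded operator $\tilde V(t):=\int\tilde v(x,t)\,dx$, and set
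\[
\gamma_{s,t}(B):=\tilde U(s,t)B\,\tilde U(t,s),\qquad\gamma_t:=\gamma_{0,t}.
\]

\begin{lem}\label{l:LR}
If $B$ is tame at $x$, then so is $\gamma_{s,t}(B)$.
\end{lem}

This is a Lieb--Robinson bound. It is proved in Appendix \ref{a:LR}. It implies that
\[
\tilde\rho_T(x):=\iint\varphi_T(t)\vartheta_T(y)\,\gamma_t\big(\rho(x+y,t)\big)\,dy\,dt
\]
is tame at $x$. If there are no bosons, then $\tilde\rho_T=\rho_T$.

\subsection{Comparison with the true dynamics}
Let $\Pi:=\mathbf 1_{[E,E+\varepsilon_0]}(H)$.

\begin{lem}\label{l:mom}
For every $k\in\mathbb N$, $\|\phi(e^{-it\omega}w)^k\,\Pi\|\le C_k(T^2\|w\|_*)^k$.
\end{lem}

\begin{proof}
The operator $N_B$ is $H$-bounded, and its iterated commutators with $H$ are $(N_B+1)^{1/2}$-bounded. Hence $N_B^k\Pi$ is bounded for all $k$, by the usual higher order estimates \cite[Section 3]{DG}. This bound depends on $f$, and serves only to justify the computation below.

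We have $[H,a(w)]=-a(\omega w)-J(w)$, where
\[
J(w):=\sum_{\mu\ge1}\int f(y)\,\langle w,(w_\mu)_y\rangle\,j_\mu(y)\,dy
\]
commutes with all boson operators. For $\operatorname{Re}z\ge0$,
\begin{equation}\label{eq:J}
\|J(e^{-z\omega}w)\|\le C\|\check w\|_1\max_\mu\|e^{-\bar z\omega}w_\mu\|_{H^2}\le C\|w\|_*(1+|z|)^2e^{-m\operatorname{Re}z}.
\end{equation}
Write $a_z:=a(e^{-z\omega}w)$, and let $k\geq1$. The operator $e^{-s(H-E)}a_{z+s}^k\,e^{s(H-E)}\Pi$ tends to zero as $s\to\infty$, because $\varepsilon_0<m$. Its derivative in $s$ is
\[
k\,e^{-s(H-E)}J(e^{-(z+s)\omega}w)\,a_{z+s}^{k-1}\,e^{s(H-E)}\Pi .
\]
Therefore
\[
\|a_z^k\Pi\|\le k\int_0^\infty e^{\varepsilon_0s}\,\|J(e^{-(z+s)\omega}w)\|\,\|a_{z+s}^{k-1}\Pi\|\,ds .
\]
By \eqref{eq:J} and induction, $\|a_z^k\Pi\|\le C_k(T^2\|w\|_*)^k$ for all $z\in it+[0,\infty)$. To conclude, write $\phi(e^{-it\omega}w)^{2k}$ in normal order.
\end{proof}

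\begin{prop}\label{p:comp}
$\|(\rho_T(x)-\tilde\rho_T(x))\,\Pi\|=O(T^{-\infty})$.
\end{prop}

\begin{proof}
Let $\Omega=\Pi\Omega$ be a unit vector, and put $\Omega_s:=e^{isH_0}e^{-isH}\Omega$. Fix $x$ and $t$, and let $B_s:=\gamma_{s,t}(\rho(x,t))$. The propagator $\tilde U$ preserves the domains of the powers of $N_B$. Duhamel's formula thus gives, say for $t\ge0$,
\begin{multline}\label{eq:duh}
\big\|\big(e^{itH}\rho(x)e^{-itH}-\gamma_t(\rho(x,t))\big)\Omega\big\|\\
\le\int_0^t ds\int dy\,\big\|[v(y,s)-v^{[M]}(y,s),B_s]\,\Omega_s\big\| .
\end{multline}
It suffices to show that the right side is $O(T^{-\infty})$.

\smallskip\noindent\textbf{Moments.} We claim that, for $\Xi=\Omega_s$ and for $\Xi=B_s\Omega_s$,
\begin{equation}\label{eq:mom}
\|\phi(w)^k\Xi\|\le C_k(T^3\|w\|_*)^k .
\end{equation}
For $\Omega_s$ this follows from Lemma \ref{l:mom}. Next, conjugation by $e^{i\lambda\phi(w)}$ shifts $\phi(w^{[M]}_{\mu,y,t})$ by $\lambda$ times a real number $\sigma_\mu(y,t)$, where
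\[
|\sigma_\mu(y,t)|\le C\|w\|_2,\qquad\int|\sigma_\mu(y,t)|\,dy\le CT^2\|\check w\|_1 .
\]
The derivatives of positive order of $z\mapsto M\tau(z/M)$ are bounded uniformly in $M\ge1$. So, for $k\ge1$, the $k$-th derivative in $\lambda$ of the conjugated $\tilde V(t)$ has norm at most $C_kT^2\|w\|_*^k$. Differentiating the propagator, and using that $\rho$ commutes with $\phi(w)$, we get
\[
\|\mathrm{ad}_{\phi(w)}^k(B_s)\|\le C_k(T^3\|w\|_*)^k .
\]
The Leibniz rule now gives \eqref{eq:mom} for $B_s\Omega_s$.

\smallskip\noindent\textbf{Truncation error.} We have $|z-r\tau(z/r)|\le C|z|^kr^{1-k}$ for all $k\ge1$. With \eqref{eq:w} and \eqref{eq:mom}, this yields for the same vectors $\Xi$
\[
\|(v(y,s)-v^{[r]}(y,s))\Xi\|\le CT^3\ell_0e^{-\sqrt r/\ell_0}+C_k\,r\,(T^5/r)^k .
\]
By the choice of $M$, it follows that for all $r\ge M$ and all $k$,
\begin{equation}\label{eq:err}
\big\|[v(y,s)-v^{[r]}(y,s),B_s]\,\Omega_s\big\|\le C_k\,r^{-k}.
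\end{equation}

\smallskip\noindent\textbf{Conclusion.} Let $d:=|y-x|$, and let $b$ be a large fixed exponent. By \eqref{eq:err} with $r=M$, the region $d\le T^b$ contributes $O(T^{-\infty})$ to \eqref{eq:duh}. For $d>T^b$, take $r=d/2\ge M$ and write
\[
v-v^{[M]}=(v-v^{[r]})+(v^{[r]}-v^{[M]}).
\]
The first term contributes at most $C_kd^{-k}$ to the integrand, by \eqref{eq:err}. The second is a finite sum of products of an operator tame at $y$ and an element of $\cA(\cB(y,d/2))$ of norm at most $Cd$. Since $B_s$ is tame at $x$, its commutator with this term has norm at most $d\,\ell e^{-\sqrt d/\ell}$. When $T^b\ge\ell^4$, both bounds integrate to $O(T^{-\infty})$ over $d>T^b$.
\end{proof}

\section{Absence of a mass gap}\label{s:gap}

In this section $\langle\cdot\rangle$ is a vector state on $\mathcal H$. If there are no bosons, all integrals converge in norm, and $\langle\cdot\rangle$ may be any state on the bounded operators. We assume only that the modes above the ultraviolet cutoff are in the Dirac sea:
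\begin{equation}\label{eq:sea}
\langle\Psi^*(u)\Psi(w)\rangle=\langle w,P_-u\rangle\quad\text{whenever $w$ is supported in }\{|p|>\Lambda\}.
\end{equation}
This holds for every unit vector $\Omega$ in the range of $\Pi$. Indeed, for such $w$ the field $\Psi(w)$ commutes with the interaction and evolves freely. Hence $\Psi(P_+w)$ and $\Psi^*(P_-w)$ lower the energy by at least $\Lambda>\varepsilon_0$, and so they annihilate $\Omega$. The anticommutation relations then give \eqref{eq:sea}.

\subsection{Time-averaged dipole moments}
On the one-particle space, put
\[
k_i(t):=e^{ith}qX_ie^{-ith},\qquad k_i:=\int\varphi_T(t)k_i(t)\,dt=qX_i+\beta_i(p),\qquad\Theta_{ij}:=i[k_i,k_j].
\]
The functions $\beta_i$ and $\Theta_{ij}$ are tame, Hermitian, and commute with $q$. Let $\cyc$ denote the sum over cyclic permutations of $(1,2,3)$. The Jacobi identity reads
\begin{equation}\label{eq:jac}
\cyc[k_1,\Theta_{23}]=0 .
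\end{equation}
Fix a real $\chi\in\mathcal G$ equal to $1$ for $|p|\le2\Lambda$ and supported in $\{|p|\le3\Lambda\}$. Set
\[
\Phi_{ij}:=\cN[\chi\Theta_{ij},\chi].
\]

For $r\ge\Lambda$, let $\cD_r$ be the class of operators obtained, by sums, products and integrals over compact sets of positions and times, from the following ones:
\begin{itemize}
\item bounded boson operators;
\item even charge-conserving polynomials in fields whose test functions are smooth and supported in $\{|p|\le r\}$;
\item the propagators $\tilde U(t,s)$.
\end{itemize}
By Hypothesis \ref{h1}, $\tilde v(x,t)\in\cD_\Lambda$.

Let $\nabla_i(t)$ be the derivation of $\cD_r$ that vanishes on boson operators and maps $\Psi^\sharp(u)$ to $\Psi^\sharp(ik_i(t)u)$. Define $\nabla_i$ in the same way with $k_i$ in place of $k_i(t)$. These derivations act on $\tilde U$ through its Dyson series. Since $f$ has compact support, this series converges in norm together with its derivatives, and
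\begin{equation}\label{eq:dU}
\tilde U(0,t)\,\nabla_i(t)\tilde U(t,0)=-i\int_0^t\gamma_s\big(\nabla_i(t)\tilde V(s)\big)\,ds .
\end{equation}

\begin{lem}\label{l:der}
For $B\in\cD_{3\Lambda}$ and any $x\in\R^3$,
\begin{equation}\label{eq:nabla}
\nabla_i(t)B=i\int(y-x)_i\,[\rho(y,t),B]\,dy .
\end{equation}
For $B\in\cD_\Lambda$,
\begin{equation}\label{eq:curv}
[\nabla_i,\nabla_j]B=i\int[\Phi_{ij}(y),B]\,dy .
\end{equation}
\end{lem}

\begin{proof}
Both sides of each identity are derivations that vanish on boson operators. They commute with the integrals and Dyson series defining $\cD_r$. It is thus enough to consider polynomials in the fields.

On test functions, $\int\cN[u,w](y)\,dy$ acts as the second quantization of $uw^*$. Likewise, $\int y_i\rho(y)\,dy$ acts as that of $q\zeta X_i\zeta$. So the right side of \eqref{eq:nabla} acts by $ie^{ith}q\zeta(X_i-x_i)\zeta e^{-ith}$. On functions supported in $\{|p|\le3\Lambda\}$ this equals $i(k_i(t)-x_iq)$. The term $x_iq$ drops out because $B$ conserves the charge.

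The two sides of \eqref{eq:curv} act by $i\Theta_{ij}$ and by $i\chi^2\Theta_{ij}$. These agree for $|p|\le\Lambda$.
\end{proof}

By \eqref{eq:nabla} and Lemma \ref{l:tame}(ii), $\nabla_i(t)$ and $\nabla_i$ preserve tameness at $x$. Hence, by Lemma \ref{l:LR},
\[
L_i(x):=-\int dt\,\varphi_T(t)\int_0^tds\,\gamma_s\big(\nabla_i(t)\tilde v(x,s)\big)
\]
is tame at $x$. It belongs to $\cD_\Lambda$. The averaged dipole moments of the interacting system are the derivations
\[
D_i:=\int\varphi_T(t)\,\gamma_t\circ\nabla_i(t)\circ\gamma_t^{-1}\,dt .
\]

\begin{lem}\label{l:D}
For $B\in\cD_{3\Lambda}$ and any $x\in\R^3$,
\begin{equation}\label{eq:D}
D_iB=\nabla_iB+i\int[L_i(y),B]\,dy=i\int(y-x)_i\,[\tilde\rho_T(y),B]\,dy .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\gamma_t\nabla_i(t)\gamma_t^{-1}B=\nabla_i(t)B+[\tilde U(0,t)\nabla_i(t)\tilde U(t,0),B],
\]
so \eqref{eq:dU} gives the first equality. For the second, apply \eqref{eq:nabla} to $\gamma_t^{-1}B$. The additional spatial average in $\tilde\rho_T$ has no effect, since $\vartheta_T$ is even and has integral one.
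\end{proof}

\subsection{The Bianchi identity and the anomaly}
Let $\cQ$ be a cube of side $R\ge1$. For a family $A(x)$ we write $A^\cQ:=\int_\cQ A(x)\,dx$. Define
\[
F_{ij}(x):=\Phi_{ij}(x)+\nabla_iL_j(x)-\nabla_jL_i(x)+i[L_i^\cQ,L_j(x)] .
\]
This operator belongs to $\cD_{3\Lambda}$. By Lemma \ref{l:tame}(ii) it is tame at $x$, uniformly in $\cQ$.

\begin{prop}[Sum rule]\label{p:sum}
Assume Hypothesis \ref{h1} and \eqref{eq:sea}. As $T\to\infty$,
\[
\Big|\frac1{R^3}\cyc\int_\cQ\langle D_1F_{23}(x)\rangle\,dx+\frac{\mathfrak a}{4\pi^2}\Big|\le\frac{T^c}{R}+o(1),
\]
where the term $o(1)$ depends neither on the interaction nor on $\cQ$.
\end{prop}

\begin{proof}
\textbf{Bianchi identity.} Put $D_i^\cQ:=\nabla_i+i[L_i^\cQ,\cdot\,]$, and apply $\cyc D_1^\cQ$ to
\[
F_{23}^\cQ=\Phi_{23}^\cQ+\nabla_2L_3^\cQ-\nabla_3L_2^\cQ+i[L_2^\cQ,L_3^\cQ].
\]
The terms quadratic in $L$ cancel in pairs. The cubic terms cancel by the Jacobi identity. What remains is
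\[
\cyc D_1^\cQ F_{23}^\cQ=\cyc\Big(\nabla_1\Phi_{23}^\cQ+[\nabla_2,\nabla_3]L_1^\cQ-i[\Phi_{23}^\cQ,L_1^\cQ]\Big).
\]
Using \eqref{eq:curv} and \eqref{eq:D}, we obtain
\[
\cyc D_1F_{23}^\cQ=\cyc\Big(\nabla_1\Phi_{23}^\cQ+i\int_{\R^3\setminus\cQ}\big([\Phi_{23}(y),L_1^\cQ]+[L_1(y),F_{23}^\cQ]\big)\,dy\Big).
\]
By Lemma \ref{l:tame}(iii), the integral has norm at most $T^cR^2$. Thus the interaction enters only through a boundary term.

\smallskip\noindent\textbf{Reduction to a shell.} Let $u,w$ be tame, supported in $\{|p|\le3\Lambda\}$, and commuting with $q$. Since $k_1u_x=(k_1u)_x+x_1qu_x$, and the two terms containing $x_1$ cancel,
\begin{equation}\label{eq:dN}
\nabla_1\cN[u,w](x)=\cN[ik_1u,w](x)+\cN[u,ik_1w](x).
\end{equation}
We also claim that
\begin{equation}\label{eq:shift}
\big\|\cN[u,w]^\cQ-\cN[\zeta,wu^*]^\cQ\big\|\le T^cR^2 .
\end{equation}
To see this, write $u=\zeta u=\int\check u(y)\,\zeta_y\,dy$ in the creation operator of $\cN[u,w](x)$. For each $y$, replace the domain $x\in\cQ$ by $x+y\in\cQ$. This turns $\cN[u,w]^\cQ$ into $\cN[\zeta,wu^*]^\cQ$. The error is at most $C\|w\|_2R^2\int|y||\check u(y)|\,dy$, which proves the claim.

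Note that $(ik_1u)w^*+u(ik_1w)^*=i[k_1,uw^*]$. So \eqref{eq:dN} and \eqref{eq:shift} give
\[
\Big\|\cyc\nabla_1\Phi_{23}^\cQ-\cN[\zeta,\Sigma^*]^\cQ\Big\|\le T^cR^2,\qquad\Sigma:=\cyc i[k_1,\chi^2\Theta_{23}] .
\]
By \eqref{eq:jac},
\begin{equation}\label{eq:Sigma}
\Sigma=-q\cyc\partial_1(\chi^2)\,\Theta_{23}.
\end{equation}
This function is supported in the shell $2\Lambda\le|p|\le3\Lambda$. Therefore \eqref{eq:sea} applies, and
\[
\langle\cN[\zeta,\Sigma^*](x)\rangle=(2\pi)^{-3}\int\tr(P_-\Sigma)\,dp .
\]
By Lemma \ref{l:flux}, the right side tends to $-\mathfrak a/4\pi^2$.
\end{proof}

\begin{prop}\label{p:comm}
Assume Hypotheses \ref{h1} and \ref{h2}, and \eqref{eq:sea}. There are $N$ and $T_0$ such that, for $T\ge T_0$ and every ball $\cB$ of radius $T^N$, there exist $y\in\cB$ and $A\in\cA(\cB)$ with $\|A\|\le1$ and
\[
|\langle[\tilde\rho_T(y),A]\rangle|\ge3T^{-N}.
\]
\end{prop}

\begin{proof}
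Let $\cQ$ have the same center as $\cB$ and side $R=T^{c+1}$, with $c$ as in Proposition \ref{p:sum}. For large $T$ there are a point $x\in\cQ$ and a cyclic permutation $(i,j,k)$ such that $F:=F_{jk}(x)$ satisfies
\[
|\langle D_iF\rangle|\ge|\mathfrak a|/24\pi^2 .
\]
On the other hand, \eqref{eq:D} gives
\[
|\langle D_iF\rangle|\le\int|y-x|\,|\langle[\tilde\rho_T(y),F]\rangle|\,dy .
\]
Choose a fixed exponent $b$ so large that, by tameness, the following two statements hold. The region $|y-x|>T^b$ contributes $O(T^{-\infty})$ to this integral, and $\|F-F'\|=O(T^{-\infty})$ for some $F'\in\cA(\cB(x,T^b))$. Then some $y\in\cB(x,T^b)$ satisfies
\[
|\langle[\tilde\rho_T(y),F']\rangle|\ge T^{-4b-1}.
\]
Since $\|F'\|\le T^c$, we may take $A=F'/\|F'\|$ and $N$ sufficiently large.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
The state defined by $\Omega$ satisfies \eqref{eq:sea}. The operators $\rho_T(x)$ and $\tilde\rho_T(x)$ are self-adjoint, so Propositions \ref{p:comp} and \ref{p:comm} give \eqref{eq:main}. If $S$ is self-adjoint and commutes with $A$, then
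\[
|\langle\Omega,[\rho_T(x),A]\Omega\rangle|=|\langle\Omega,[\rho_T(x)-S,A]\Omega\rangle|\le2\|(\rho_T(x)-S)\Omega\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
The map $x\mapsto\rho(x)$ is bounded and Lipschitz in norm. The commutator $[H_n,\rho(x)]$ is the sum of a uniformly bounded operator and of the terms
\[
\int f_n(y)\,[j_\mu(y),\rho(x)]\,\phi((w_\mu)_y)\,dy .
\]
By Lemma \ref{l:mom}, applied with a fixed value of $T$, it follows that $\|(H_n-E_n)\rho_n'(x)\Omega_n\|$ is uniformly bounded. The $K_n$ are thus bounded and equicontinuous, and a subsequence converges locally uniformly. Any limit $K$ is of positive type, with frequencies $\lambda\ge0$ and measures $\mu_x$ of bounded mass.

Let $N_0$ be the exponent of Theorem \ref{t:main}, and set $\hat\varphi(\lambda):=\int\varphi(t)e^{it\lambda}dt$. With $S=\langle\Omega_n,\int\vartheta_T(y)\rho(x+y)\,dy\;\Omega_n\rangle$, we have
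\[
(\rho_T(x)-S)\Omega_n=\hat\varphi\big(T(H_n-E_n)\big)\int\vartheta_T(y)\rho_n'(x+y)\Omega_n\,dy+O(T\varepsilon_n).
\]
Fix a ball of radius $T^{N_0}$. Theorem \ref{t:main} provides points $x_n$ in it, and we pass to a subsequence along which $x_n\to x$. This gives
\begin{equation}\label{eq:K}
\int\varphi_T(t)\varphi_T(t')\vartheta_T(y)\vartheta_T(y')\,K(x+y,x+y';t-t')\,dy\,dy'dt\,dt'\ge T^{-2N_0}.
\end{equation}
By the Cauchy--Schwarz inequality, some $x'\in\cB(x,2T)$ then satisfies
\[
\int|\hat\varphi(T\lambda)|^2d\mu_{x'}(\lambda)\ge T^{-2N_0}.
\]
Take $T=\eta^{-2}$. We have $|\hat\varphi|\le1$, and $\hat\varphi(T\lambda)=O(\eta^\infty)$ for $\lambda\ge\eta$. This proves (i), with any integer $N>4N_0$ and $\eta_0$ small.

If $K$ is translation invariant, the left side of \eqref{eq:K} equals
\[
\int|\hat\varphi(T\lambda)|^2\prod_{i=1}^3|\hat\varphi(TP_i)|^2\,d\mu(\lambda,P),
\]
and the same argument gives the first statement of (ii). Finally, suppose that $K(0,0;t)=O(|t|^{-N-2})$. Then $\mu_0$ has a density of class $C^N$ on $\R$ that vanishes for $\lambda<0$. Hence $\mu_0([0,\eta])=O(\eta^{N+1})$, which contradicts (i).
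\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fermi}]
There is no truncation now. Let $\alpha^n_t$ be the dynamics with cutoff $f\mathbf 1_{\cB(0,n)}$, and let $u\in\mathcal G$ and $n_1>n$. By Duhamel's formula,
\[
\|\alpha_t^{n_1}(\Psi(u))-\alpha_t^n(\Psi(u))\|\le\int_{|s|\le|t|}ds\int_{|y|>n}dy\,\big\|[\gamma_{t,s}(v(y,s)),\Psi(e^{ith}u)]\big\|,
\]
where $\gamma$ refers to the cutoff $n$. By Lemmas \ref{l:tame} and \ref{l:LR}, the right side tends to zero as $n\to\infty$, locally uniformly in $t$. So $\alpha_t^n$ converges, pointwise in norm, to a strongly continuous group $\alpha_t$.

The modes with $|p|>\Lambda$ evolve freely under $\alpha_t$. Hence every ground state satisfies \eqref{eq:sea}, by the argument given after that equation. Extend the ground state to a state on all bounded operators on $\mathcal H$. Apply Proposition \ref{p:comm} to it, for each $n$. As in the proof of Theorem \ref{t:main}, every ball of radius $T^{N_0}$ contains a point $x_n$ at which the variance of $\rho_T(x_n)$, formed with $\alpha^n$, is at least $T^{-2N_0}$. Letting $n\to\infty$ gives \eqref{eq:K}, and the rest of the preceding proof applies.
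\end{proof}

\appendix

\section{The Berry flux of the free fermions}\label{a:flux}

\begin{lem}\label{l:flux}
With $\Sigma$ as in \eqref{eq:Sigma}, $\displaystyle\lim_{T\to\infty}\int\tr(P_-\Sigma)\,dp=-2\pi\mathfrak a$.
\end{lem}

\begin{proof}
It suffices to treat one species, so that $q$ and $|h|$ are scalars. Write $P:=P_-$. For $p\neq0$,
\[
e^{ith}P_\pm X_iP_\pm e^{-ith}=P_\pm X_iP_\pm\pm t\,(\partial_i|h|)P_\pm,\qquad P_+X_iP=iP_+\partial_iP .
\]
Since $\varphi$ is even, the terms linear in $t$ average to zero, and
\[
k_i=q\,(P_+X_iP_++PX_iP)+q\,\hat\varphi(2T|h|)\,(P_+X_iP+PX_iP_+).
\]
The last term is a multiplication operator. On the shell it tends to zero with its derivatives. Moreover, $[X_i,X_j]=0$ implies
\[
[PX_iP,PX_jP]=-P[\partial_iP,\partial_jP]P .
\]
Hence $\tr(P\Theta_{ij})\to-iq^2\tr(P[\partial_iP,\partial_jP])$ uniformly on the shell, and the limit to be computed is
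\[
q^3\int\nabla(\chi^2)\cdot\mathbf b\,dp,\qquad\mathbf b_1:=i\tr(P[\partial_2P,\partial_3P]),
\]
with $\mathbf b_2$ and $\mathbf b_3$ defined cyclically.

For a massive Dirac fermion, $P$ is smooth on $\R^3$ and $\operatorname{div}\mathbf b=0$, so the integral vanishes. For a Weyl fermion, $P=\frac12(1-\epsilon\,\sigma\cdot\hat p)$ with $\hat p=p/|p|$. Then
\[
[\partial_2P,\partial_3P]=\tfrac i2\,\sigma\cdot(\partial_2\hat p\times\partial_3\hat p),\qquad\mathbf b=\frac{\epsilon\,p}{2|p|^3}.
\]
Since $\chi(0)=1$, the integral equals $-2\pi\epsilon$.
\end{proof}

\section{A Lieb--Robinson bound}\label{a:LR}

We prove Lemma \ref{l:LR} by the method of \cite{LR,NSY}, keeping track of the dependence on $T$. See \cite{GNRS} for related bounds for continuum fermions.

Restricting the test functions to balls of integer radii, we write
\[
\tilde v(y,t)=\sum_{r\ge1}I_{y,r}(t),\qquad I_{y,r}=I_{y,r}^*\in\cA(\cB(y,r)),\qquad\|I_{y,r}\|\le\ell e^{-\sqrt r/\ell}.
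\]
Let $\lambda:=1/(4\ell)$, and let $\gamma'$ be the dynamics generated by any subfamily of these terms. Fix $A'\in\cA(Y)$ with $\|A'\|\le1$, and set
\[
\Gamma(y,r;t):=\sup\big\{\|[\gamma'_{s,t}(A),A']\|:A\in\cA(\cB(y,r)),\ \|A\|\le1\big\}.
\]
Let $W(t)$ be the sum of the terms of the subfamily whose balls meet $\cB(y,r)$. Then $G(t):=[\gamma'_{s,t}(A),A']$ satisfies
\[
\dot G=i[\gamma'_{s,t}(W),G]-i\big[\gamma'_{s,t}(A),[\gamma'_{s,t}(W),A']\big].
\]
The first term generates a unitary conjugation. Hence, say for $t\ge s$,
\begin{equation}\label{eq:it}
\Gamma(y,r;t)\le\Gamma(y,r;s)+2\int_s^tdt'\sum_{r'}\int_{|y'-y|\le r+r'}\ell e^{-\sqrt{r'}/\ell}\,\Gamma(y',r';t')\,dy' .
\end{equation}

Consider the weight
\[
\varpi(y,r):=(1+r)^3e^{\lambda\sqrt r}e^{-\lambda\sqrt{\operatorname{dist}(y,Y)}} .
\]
We have $\Gamma(y,r;s)\le2\varpi(y,r)$. Since the square root is subadditive,
\[
\sum_{r'}\int_{|y'-y|\le r+r'}\ell e^{-\sqrt{r'}/\ell}\,\varpi(y',r')\,dy'\le C\ell^{15}\,\varpi(y,r).
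\]
The same inequality holds without the last factor of $\varpi$. Together with $\Gamma\le2$, this shows that the remainders in the iteration of \eqref{eq:it} tend to zero. The iteration gives
\begin{equation}\label{eq:LR}
\Gamma(y,r;t)\le2e^{C\ell^{15}T}\varpi(y,r).
\end{equation}

Now let $r\ge16$ and $A\in\cA(\cB(x,r/16))$ with $\|A\|\le1$. Let $\gamma'$ be generated by the terms whose balls are contained in $\cB(x,r)$, so that $\gamma'_{s,t}(A)\in\cA(\cB(x,r))$. By Duhamel's formula and \eqref{eq:LR} with $Y=\cB(y,r')$,
\begin{align*}
\|\gamma_{s,t}(A)-\gamma'_{s,t}(A)\|
&\le e^{T^c}(1+r)^3e^{\lambda\sqrt r/4}\sum_{r'}\int_{|y-x|+r'>r}e^{-\lambda(\sqrt{|y-x|}+\sqrt{r'})}\,dy\\
&\le\exp\big(T^c-\lambda\sqrt r/8\big).
\end{align*}
The left side is also at most $2$. For $\alpha\ge1$ and $\beta\ge0$ one has $\min(1,e^{\alpha-\beta})\le e^{1-\beta/\alpha}$. So the left side is at most $2\exp(1-\sqrt r/T^c)$, with a larger $c$. If $B$ is tame at $x$, we apply this to its approximation in $\cA(\cB(x,r/16))$, and conclude that $\gamma_{s,t}(B)$ is tame at $x$. \qed

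\end{document}
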